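\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Vs}{\mathcal{V}}
\newcommand{\Is}{\mathcal{I}}
\newcommand{\Jr}{\mathrel{\mathcal{J}}}
\newcommand{\Rr}{\mathrel{\mathcal{R}}}
\newcommand{\SF}{\mathit{SF}}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize$m$}}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\sffamily #1}}

\title{When star-free closure preserves decidable covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
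\maketitle

\begin{abstract}
Place and Zeitoun proved that covering is decidable for the star-free closure $\SF(\Cs)$ of a prevariety $\Cs$ in two cases: when $\Cs$ is finite, and when $\Cs$ consists of group languages and has decidable separation. We extend both results. We show that $\SF(\Cs)$-covering reduces to $\Cs$-separation whenever the monoids associated with $\Cs$ have bounded $\mathcal R$-height and boundedly many regular $\mathcal J$-classes. Neither bound can be dropped.

We then show that the unrestricted statement is false even for varieties. We construct a variety of languages with decidable covering whose star-free closure has undecidable separation. In algebraic terms, there is a pseudovariety of monoids $\mathbf V$ with computable pointlike sets such that the pointlike pairs of the Mal'cev product $\mathbf A\malcev\mathbf V$ are undecidable.
\end{abstract}

\section{Introduction}

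\noindent\textbf{\sffamily Context.}
The star-free closure $\SF(\Cs)$ of a class of regular languages $\Cs$ is obtained by adding the letters to $\Cs$ and closing under Boolean operations and concatenation. It captures first-order logic with predicates that test whether an infix belongs to a language of $\Cs$. For varieties, it corresponds to the Mal'cev product with the pseudovariety $\mathbf A$ of aperiodic monoids~\cite{Str79}.

Three problems of increasing generality are attached to a class: membership, separation and covering. The last two amount to computing pointlike pairs and pointlike sets~\cite{Alm99,PZ18}. All three are decidable for the star-free languages~\cite{Sch65,Hen88,PZ16}. Place and Zeitoun~\cite{PZ19,PZ23} studied them for the operator $\SF$. They reduced $\SF(\Cs)$-\emph{membership} to $\Cs$-separation for every prevariety $\Cs$. Their main theorem states that $\SF(\Cs)$-\emph{covering} is decidable when $\Cs$ is a prevariety of group languages with decidable separation. They also treated finite prevarieties, and left other inputs aside.

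\head{Transfer theorems.}
One would like a result on covering as general as the one on membership:
\begin{quote}
If a prevariety $\Cs$ has decidable separation, or even decidable covering, does $\SF(\Cs)$ have decidable covering?
\end{quote}
Such statements are valuable because they can be chained. For instance, covering at one level of a concatenation hierarchy yields membership at the next~\cite{PZ26}. Pointlike sets are known to transfer along several operators, including certain joins~\cite{Ste98}, the addition of successor~\cite{Ste01}, and the passage from a pseudovariety of groups to the monoids whose subgroups lie in it~\cite{vGS19}. See~\cite{HH21} for an overview. On the negative side, many operators fail to preserve decidable \emph{membership}~\cite{ABR92,AS03}, and decidable membership does not imply decidable separation~\cite{RS99,AS03}. These counterexamples do not answer the question, whose hypothesis is stronger. To our knowledge, it has remained open.

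\head{Contributions.}
Call a prevariety \emph{shallow} if two parameters are bounded on the finite monoids through which it is recognized: the length of $\mathcal R$-chains and the number of regular $\mathcal J$-classes. Finite prevarieties and group prevarieties are shallow. We prove three results.
\begin{itemize}
\item For every shallow prevariety $\Cs$, $\SF(\Cs)$-covering reduces to $\Cs$-separation (Theorem~\ref{thm:main}).
\item Neither bound can be dropped. There are prevarieties with decidable covering whose star-free closure has undecidable separation: one with at most three regular $\mathcal J$-classes, and one of height at most five (Theorem~\ref{thm:sharp}).
\item The answer to the question is negative even for a \emph{variety}, that is, for a class closed under all inverse morphisms (Theorem~\ref{thm:variety}).
\end{itemize}

The first result takes the theorem of~\cite{PZ23} on finite inputs as a black box, as Place and Zeitoun do for groups. The new ingredient is a family of regular languages that simulates their fixpoint for all finite subclasses of $\Cs$ at once.

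Hiding a non-recursive set in a decidable class is an established device~\cite{ABR92,RS99,AS03}. Here the set has to stay hidden from covering while being visible to separation for the closure. Our three counterexamples share one mechanism. A first-order formula can inspect every block of a word, which forces all blocks of an inseparable pair to be of a special kind. The input class cannot force this.

\head{Applications.}
The positive result covers every prevariety of completely regular languages with decidable separation. It also shows that finitely many arbitrary regular infix predicates can be added to the logics associated with group prevarieties in~\cite{PZ23} without losing decidable covering. Finally, it handles first-order logic with predicates that count factorizations $uav$ of an infix modulo arbitrary integers, where $u$ and $v$ are constrained by a fixed finite set of regular languages.

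\head{Organization.}
Section~\ref{sec:prelim} fixes the notation and states the results that we borrow. Section~\ref{sec:shallow} introduces shallow prevarieties, and Section~\ref{sec:covering} solves covering for their closures. Section~\ref{sec:sharp} shows that both bounds are needed. Section~\ref{sec:variety} constructs the variety.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classes and decision problems}

Alphabets are finite, and so are all monoids other than free ones. For a monoid $M$, we write $\omega=\omega(M)$ for a positive integer such that every power $x^\omega$ is idempotent. We use Green's relations and two standard facts about them~\cite{RS09}. First, $x\Jr xy$ implies $x\Rr xy$, and dually. Second, an $\mathcal H$-class containing both $x$ and $x^2$ is a group. A $\mathcal J$-class is \emph{regular} if it contains an idempotent.

A \emph{prevariety} over $A$ is a Boolean algebra of regular languages of $A^*$ closed under left and right quotients. A \emph{variety} assigns a prevariety to each alphabet and is closed under inverse morphisms. For a prevariety $\Cs$, a \emph{$\Cs$-morphism} is a surjective morphism $\eta:A^*\to N$ recognizing only languages of $\Cs$. Any finitely many languages of $\Cs$ are recognized by one $\Cs$-morphism~\cite[Proposition~2.4]{PZ23}.

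We write $\SF(\Cs)$ for the least Boolean algebra that contains $\Cs$ and the singletons $\{a\}$ and is closed under concatenation. It is a prevariety~\cite[Proposition~3.2]{PZ23}. The star-free languages form a variety $\SF$. They are the languages recognized by aperiodic monoids~\cite{Sch65}.

Let $\Ds$ be a prevariety. A language $L_0$ is \emph{$\Ds$-separable} from $L_1$ if some language of $\Ds$ contains $L_0$ and avoids $L_1$. A \emph{$\Ds$-cover} of $L$ is a finite set of languages of $\Ds$ whose union contains $L$. A tuple $(L_0,\dots,L_n)$ is \emph{$\Ds$-coverable} if $L_0$ has a $\Ds$-cover in which each member avoids one of $L_1,\dots,L_n$. The \emph{separation} and \emph{covering} problems ask these questions for regular inputs. Separation is the case $n=1$ of covering.

\subsection{Imprints}

Fix a morphism $\alpha:A^*\to M$. The set $2^M$ is a monoid under the elementwise product. For $F\subseteq A^*$, let
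\[
\Is_\Ds[F]=\{X\subseteq M\mid \text{every $\Ds$-cover of $F$ has a member $K$ with $X\subseteq\alpha(K)$}\}.
\]
This is the optimal imprint of~\cite{PZ18,PZ23} for the rating map $K\mapsto\alpha(K)$. It is closed under subsets and increases with $F$.

\begin{fact}[{\cite[Section~8]{PZ23}}]\label{fct:imprint}
Let $\Ds$ be a prevariety.
\begin{enumerate}
\item Every language $F$ has a $\Ds$-cover, called \emph{optimal}, whose members $K$ all satisfy $\alpha(K)\in\Is_\Ds[F]$.
\item $\Is_\Ds[F\cup F']=\Is_\Ds[F]\cup\Is_\Ds[F']$ and $\Is_\Ds[F]\cdot\Is_\Ds[F']\subseteq\Is_\Ds[FF']$.
\item If $\alpha$ recognizes $L_0,\dots,L_n$, then $(L_0,\dots,L_n)$ is not $\Ds$-coverable if and only if some $X\in\Is_\Ds[A^*]$ meets every set $\alpha(L_i)$.
\end{enumerate}
\end{fact}

\subsection{Star-free closure}

For $X\subseteq M$, let $X^\sharp=\bigcup_{i\geq0}X^{\omega+i}$, where $\omega=\omega(2^M)$. The set $X^\sharp$ is idempotent and increases with $X$. Moreover, $(X^{\omega+1})^\sharp=X^\sharp=(X^\omega\cup X^{\omega+1})^\omega$.

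For a surjective morphism $\eta:A^*\to N$, let $S_\eta$ be the least subset of $N\times2^M$ with the following properties:
\begin{itemize}
\item it contains $(\eta(w),\{\alpha(w)\})$ for every word $w$;
\item it is closed under products, and under taking subsets in the second component;
\item if it contains $(e,X)$ with $e$ idempotent, then it contains $(e,X^\sharp)$.
\end{itemize}
In~\cite{PZ23}, the last condition uses $X^\omega\cup X^{\omega+1}$ in place of $X^\sharp$. This is equivalent in the presence of the other two. Let $\overline{S}_\eta$ be the projection of $S_\eta$ to $2^M$. The languages recognized by $\eta$ form a finite prevariety $\Cs_\eta$.

\begin{theorem}[{\cite[Theorem~9.3 and Corollary~9.1]{PZ23}}]\label{thm:pz}
We have $\Is_{\SF(\Cs_\eta)}[A^*]=\overline S_\eta$.
\end{theorem}

\begin{corollary}\label{cor:inter}
For every prevariety $\Cs$, the set $\Is_{\SF(\Cs)}[A^*]$ is the intersection of the sets $\overline S_\eta$ over all $\Cs$-morphisms $\eta$.
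\end{corollary}

\begin{proof}
An $\SF(\Cs)$-cover is built from finitely many languages of $\Cs$. Hence the $\SF(\Cs)$-covers are exactly the $\SF(\Cs_\eta)$-covers, for $\eta$ ranging over the $\Cs$-morphisms.
\end{proof}

Say that a word $t$ is \emph{aperiodic for} a morphism $\eta$ if $\eta(t^m)=\eta(t^{m+1})$ for all large $m$. Our inseparability proofs all rely on the next lemma.

\begin{lemma}\label{lem:aper}
Let $\Cs$ be a prevariety and let $\alpha$ be the syntactic morphism of a language of $\SF(\Cs)$. There is a $\Cs$-morphism $\eta$ such that every word aperiodic for $\eta$ is aperiodic for $\alpha$.
\end{lemma}

\begin{proof}
By~\cite[Propositions~2.3 and~3.3]{PZ23}, there is a $\Cs$-morphism $\eta$ such that $\alpha(u)^{\omega+1}=\alpha(u)^\omega$ whenever $\eta(u)$ is idempotent. If $t$ is aperiodic for $\eta$, apply this to $u=t^m$ for a large $m\equiv1\pmod\omega$.
\end{proof}

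\section{Shallow prevarieties}\label{sec:shallow}

\subsection{Definition}

The \emph{height} of a monoid is the largest number of elements in a strictly decreasing chain for $\leq_{\mathcal R}$. A prevariety $\Cs$ is \emph{shallow} if there is an integer $h$ such that, for every $\Cs$-morphism $\eta:A^*\to N$, the monoid $N$ has height at most $h$ and at most $h$ regular $\mathcal J$-classes. This holds in particular when the total number of $\mathcal J$-classes is bounded.

The algorithm uses a finite witness of this property. A morphism $\beta:A^*\to T$ is a \emph{frame} for $\Cs$ if, for every $\Cs$-morphism $\eta$ and all words $u,v$,
\begin{equation}\label{eq:frame}
\beta(u)=\beta(v)\text{ is idempotent}\quad\Longrightarrow\quad\eta(u)=\eta(u)\,\eta(uvu)^\omega .
\end{equation}
A frame need not be a $\Cs$-morphism.

\begin{lemma}\label{lem:frameJ}
A morphism $\beta:A^*\to T$ is a frame for $\Cs$ if and only if, for every $\Cs$-morphism $\eta$ and every idempotent $g\in T$, the set $\eta(\beta^{-1}(g))$ lies in a single $\mathcal J$-class.
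\end{lemma}

\begin{proof}
Condition~\eqref{eq:frame} gives $\eta(u)\leq_{\mathcal J}\eta(v)$, and $u,v$ play symmetric roles. Conversely, let $u,v\in\beta^{-1}(g)$. Then $\eta(u)$, $\eta(uu)$ and $\eta(uvu)$ are $\mathcal J$-equivalent, hence $\mathcal H$-equivalent. Their $\mathcal H$-class is a group, whose identity is $\eta(uvu)^\omega$.
\end{proof}

\begin{proposition}\label{prop:frame}
A prevariety is shallow if and only if it has a frame.
\end{proposition}

\begin{proof}
Let $\beta:A^*\to T$ be a frame and let $\eta:A^*\to N$ be a $\Cs$-morphism. Every idempotent of $N$ is the image of a word whose $\beta$-image is idempotent. So $N$ has at most $|T|$ regular $\mathcal J$-classes. Now consider a chain $\eta(u_1)>_{\mathcal R}\eta(u_1u_2)>_{\mathcal R}\cdots$. If it is long enough in terms of $|T|$, Ramsey's theorem yields two consecutive products $x=u_{i+1}\cdots u_j$ and $y=u_{j+1}\cdots u_\ell$, with $i<j<\ell$, that have the same idempotent $\beta$-image. Then $\eta(xy)\Jr\eta(x)$, so $\eta(xy)\Rr\eta(x)$. Thus $\eta(u_1\cdots u_\ell)\Rr\eta(u_1\cdots u_j)$, a contradiction. Hence $\Cs$ is shallow.

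Conversely, let $\Cs$ be shallow with bound $h$. Choose a $\Cs$-morphism $\eta_0:A^*\to N_0$ with as many regular $\mathcal J$-classes as possible. Let $\beta$ recognize all languages of $\Cs_{\eta_0}$, as well as the languages $(\eta_0^{-1}(g))^{h+1}$ for $g\in N_0$ idempotent. Suppose that $\beta(u)=\beta(v)$ is idempotent. Then $\eta_0(u)=\eta_0(v)$ is an idempotent $g$. Since $\beta(u)=\beta(u^{h+1})$, both $u$ and $v$ belong to $(\eta_0^{-1}(g))^{h+1}$.

Let $\eta:A^*\to N$ be a $\Cs$-morphism. We show that $\eta(u)\Jr\eta(v)$. After refining $\eta$, we may assume that $\eta_0=\pi\circ\eta$ for a morphism $\pi$. The map induced by $\pi$ on regular $\mathcal J$-classes is surjective, hence bijective by the choice of $\eta_0$. So all idempotents of the semigroup $P=\pi^{-1}(g)$ lie in one $\mathcal J$-class $J$.

It remains to check that $P^{h+1}\subseteq J$. Take $x_1,\dots,x_{h+1}\in P$ and let $y_i=x_1\cdots x_i$. By the bound on the height, $y_i=y_ix_{i+1}z$ for some $i\leq h$ and $z\in N$. Applying $\pi$ gives $g=g\pi(z)=\pi(x_{i+1}z)$. Thus $e=(x_{i+1}z)^\omega$ is an idempotent of $P$. We obtain $y_{h+1}^\omega\leq_{\mathcal J}y_{h+1}\leq_{\mathcal J}y_i\leq_{\mathcal J}e$, and both ends lie in $J$.
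\end{proof}

\subsection{Examples}\label{sec:examples}

\noindent\textbf{Finite classes and groups.}
A finite prevariety $\Fs$ has a morphism $\eta_\Fs:A^*\to N_\Fs$ recognizing exactly its languages, and this morphism is a frame. For a prevariety of group languages, the trivial morphism is a frame.

\medskip\noindent\textbf{Completely regular languages.}
A monoid is completely regular if it is a union of groups. In such a monoid, words with the same set of letters have $\mathcal J$-equivalent images. So the map sending a word to its set of letters is a frame for every prevariety of languages recognized by such monoids.

\medskip\noindent\textbf{Joins.}
The equation in~\eqref{eq:frame} passes to products and quotients of morphisms. Hence the join $\Cs\vee\Cs'$ of two shallow prevarieties is shallow, with the product of their frames as a frame. If $\Fs$ is finite, then $(\Cs\vee\Fs)$-separation reduces to $\Cs$-separation, in the spirit of~\cite{Ste98}. Indeed, one separates the two inputs inside each language $\eta_\Fs^{-1}(s)$.

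\medskip\noindent\textbf{Block products.}
Let $\Gs$ be a variety of group languages and let $\Fs$ be a finite prevariety. Let $\tau(w)$ be the word over $N_\Fs\times A\times N_\Fs$ obtained by replacing each letter $a$, occurring as $w=xay$, by $(\eta_\Fs(x),a,\eta_\Fs(y))$. Let $\Gs\mathbin\square\Fs$ consist of the languages
\[
\bigcup_{s\in N_\Fs}\bigl(\eta_\Fs^{-1}(s)\cap\tau^{-1}(K_s)\bigr),\qquad K_s\in\Gs .
\]
This is a prevariety, since adding a letter at one end of $w$ adds a letter to $\tau(w)$ and renames the other letters by a morphism. Its separation problem reduces to that of $\Gs$. Indeed, $L_0$ is separable from $L_1$ if and only if, for each $s$, the regular language $\tau(L_0\cap\eta_\Fs^{-1}(s))$ is $\Gs$-separable from $\tau(L_1\cap\eta_\Fs^{-1}(s))$.

Any morphism $\beta$ recognizing the languages $\eta_\Fs^{-1}(s)$ and their squares is a frame. To see this, suppose that $\beta(u)=\beta(v)$ is idempotent. Then $u=u_1u_2$, where $u_1$, $u_2$ and $v$ have the same idempotent image under $\eta_\Fs$. Therefore $\tau(u_1v^nu_2)$ is obtained from $\tau(u)$ by inserting an $n$-th power. Given a $(\Gs\mathbin\square\Fs)$-morphism $\eta$, choose $n$ divisible by the orders of the finitely many groups involved. We get $\eta(u)=\eta(u_1v^nu_2)\leq_{\mathcal J}\eta(v)$, and Lemma~\ref{lem:frameJ} applies by symmetry.

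\section{Covering for shallow input classes}\label{sec:covering}

\begin{theorem}\label{thm:main}
For every shallow prevariety $\Cs$, the problem $\SF(\Cs)$-covering is Turing reducible to $\Cs$-separation.
\end{theorem}

Together with Section~\ref{sec:examples}, this has the following consequences.

\begin{corollary}\label{cor:appl}
Let $\Fs$ be a finite prevariety. Covering and separation are decidable for:
\begin{enumerate}
\item $\SF(\Gs\vee\Fs)$, for every group prevariety $\Gs$ with decidable separation;
\item $\SF(\Gs\mathbin\square\Fs)$, for every variety $\Gs$ of group languages with decidable separation;
\item $\SF(\Cs)$, for every prevariety $\Cs$ of completely regular languages with decidable separation.
\end{enumerate}
\end{corollary}

The first item contains both covering theorems of~\cite{PZ23}. The second applies to all groups~\cite{Ash91} and to abelian groups~\cite{Del98}. In the abelian case, the correspondence with first-order logic~\cite[Theorem~6.5]{PZ23} gives the logic with factorization-counting predicates from the introduction.

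\begin{remark}
These classes need not be closures of finite or group prevarieties. Let $\Cs$ be generated by the languages that count length modulo integers and by the language $K$ of words with an even number of factors $ab$. Lemma~\ref{lem:aper}, applied to the words $a^nb^n$, shows that $K$ is outside $\SF(\Gs)$ for every group prevariety $\Gs$. Applied to the words $a^n$, it shows that $\Cs\not\subseteq\SF(\Fs)$ for every finite prevariety $\Fs$.
\end{remark}

For the proof, fix a frame $\beta:A^*\to T$ for $\Cs$. It does not depend on the input. By Fact~\ref{fct:imprint}, it suffices to compute $\Is_{\SF(\Cs)}[A^*]$ from a morphism $\alpha:A^*\to M$.

\subsection{Rules}

Let $Q$ be the monoid $T\times2^M$, and let $\lambda(w)=(\beta(w),\{\alpha(w)\})$. A \emph{rule} is a pair $(f,f')$ of distinct idempotents of $Q$ that have the same first component and satisfy $ff'=f'f=f'$. Note that $f'<_{\mathcal J}f$, since otherwise $f$ and $f'$ would be $\mathcal H$-equivalent, hence equal.

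For a set $\Lambda$ of rules, let $(L_\Lambda(q))_{q\in Q}$ be the least family of languages such that
\[
w\in L_\Lambda(\lambda(w)),\qquad L_\Lambda(q)L_\Lambda(q')\subseteq L_\Lambda(qq'),\qquad L_\Lambda(f)\subseteq L_\Lambda(f')
\]
for all $w\in A^*$, $q,q'\in Q$ and $(f,f')\in\Lambda$.

\begin{lemma}\label{lem:regular}
The languages $L_\Lambda(q)$ are regular and computable from $\Lambda$.
\end{lemma}

\begin{proof}
Extend $\lambda$ to the alphabet $A\uplus\Lambda$ by $\lambda(f,f')=f'$. Then $L_\Lambda(q)$ is obtained from the regular language $\lambda^{-1}(q)\subseteq(A\uplus\Lambda)^*$ by substituting $L_\Lambda(f)$ for each letter $(f,f')$. If this letter occurs in a word of $\lambda^{-1}(q)$, then $q\leq_{\mathcal J}f'<_{\mathcal J}f$. We conclude by downward induction along $\leq_{\mathcal J}$.
\end{proof}

\subsection{Characterization}

The algorithm starts from $\Lambda=\emptyset$ and repeats the following step while it adds a new rule.
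\begin{quote}
Choose an idempotent $f=(g,X)$ and an element $q=(g',Y)$ of $Q$ such that $L_\Lambda(f)$ is not $\Cs$-separable from $L_\Lambda(q)$. Let $f'=(g,(XYX)^\sharp)$. If $f'\neq f$, add $(f,f')$ to $\Lambda$.
\end{quote}
The pair $(f,f')$ is a rule because $X$ is idempotent. There are finitely many rules, so the algorithm stops. By Lemma~\ref{lem:regular}, it can be run with an oracle for $\Cs$-separation. For the final set $\Lambda$, let
\[
I=\{X'\subseteq M\mid X'\subseteq X\text{ for some $(g,X)\in Q$ with }L_\Lambda(g,X)\neq\emptyset\}.
\]
The next two propositions and Corollary~\ref{cor:inter} give $I=\Is_{\SF(\Cs)}[A^*]$, which proves Theorem~\ref{thm:main}.

\begin{proposition}[Soundness]
For every $\Cs$-morphism $\eta$, we have $I\subseteq\overline S_\eta$.
\end{proposition}

\begin{proof}
Fix $\eta:A^*\to N$. Call a rule $((g,X),(g,X'))$ \emph{sound} if, for every word $w$ with $\beta(w)=g$, the condition $(\eta(w),X)\in S_\eta$ implies $(\eta(w),X')\in S_\eta$. If all rules of $\Lambda$ are sound, an induction on the definition of $L_\Lambda$ gives
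\begin{equation}\label{eq:inv}
w\in L_\Lambda(g,X)\quad\Longrightarrow\quad\beta(w)=g\ \text{ and }\ (\eta(w),X)\in S_\eta .
\end{equation}
It is therefore enough to show that, under~\eqref{eq:inv}, a step of the algorithm adds a sound rule.

Let $f=(g,X)$ and $q=(g',Y)$ be as in the step, and let $X'=(XYX)^\sharp$. By inseparability, there are $u\in L_\Lambda(f)$ and $v\in L_\Lambda(q)$ with $\eta(u)=\eta(v)$. Let $n\geq3$ be a multiple of $\omega(N)$. By~\eqref{eq:inv},
\[
(\eta(u^n),XYX)=(\eta(u),X)\,(\eta(v),Y)\,(\eta(u),X)^{n-2}\in S_\eta .
\]
As $\eta(u^n)$ is idempotent, $(\eta(u^n),X')\in S_\eta$. Now let $w$ satisfy $\beta(w)=g$ and $(\eta(w),X)\in S_\eta$. Since $\beta(u^n)=g$, Condition~\eqref{eq:frame} yields
\[
(\eta(w),X')=\bigl(\eta(w)\,\eta(wu^nw)^n,\ X(XX'X)^n\bigr).
\]
The right-hand side is a product of elements of $S_\eta$. So the rule is sound.
\end{proof}

\begin{proposition}[Completeness]
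There is a $\Cs$-morphism $\eta$ such that $\overline S_\eta\subseteq I$.
\end{proposition}

\begin{proof}
Let $\eta$ recognize a separator for each $\Cs$-separable pair $(L_\Lambda(q),L_\Lambda(q'))$. Define
\[
S=\{(\eta(w),X')\mid w\in L_\Lambda(g,X)\text{ and }X'\subseteq X\text{ for some }(g,X)\in Q\}.
\]
The projection of $S$ is $I$, so it suffices to show that $S_\eta\subseteq S$. The first two conditions in the definition of $S_\eta$ clearly hold for $S$.

For the third, let $w\in L_\Lambda(g,X)$ with $\eta(w)$ idempotent, and let $X'\subseteq X$. Put $n=\omega(Q)$ and $f=(g,X)^n=(g^n,X^\omega)$. We have $w^n\in L_\Lambda(f)$ and $\eta(w^n)=\eta(w)$. By the choice of $\eta$, the language $L_\Lambda(f)$ is not $\Cs$-separable from $L_\Lambda(g,X)$. The algorithm has stopped and $(X^\omega XX^\omega)^\sharp=X^\sharp$, so $w^n\in L_\Lambda(g^n,X^\sharp)$. Since $(X')^\sharp\subseteq X^\sharp$, we get $(\eta(w),(X')^\sharp)\in S$.
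\end{proof}

\section{Both bounds are needed}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
There are prevarieties $\Cs_1$ and $\Cs_2$ with decidable covering such that separation is undecidable for both $\SF(\Cs_1)$ and $\SF(\Cs_2)$, and:
\begin{enumerate}
\item the target of every $\Cs_1$-morphism has at most three regular $\mathcal J$-classes;
\item the target of every $\Cs_2$-morphism has height at most five.
\end{enumerate}
\end{theorem}

Fix a computable injective enumeration $p_1,p_2,\dots$ of a non-recursive set $\Pi$ of primes. In each example, we give every word a computable \emph{$k$-profile} for each $k\geq1$. Having the same $k$-profile will be a congruence $\sim_k$ of finite index, refined by $\sim_{k+1}$. The prevariety consists of the languages that are unions of $\sim_k$-classes for some $k$.

Each morphism of the class then factors through some $A^*/{\sim_k}$. Neither the height nor the number of regular $\mathcal J$-classes increases in a quotient, so it suffices to bound them in these monoids.

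A tuple of languages is not coverable if and only if, for every $k$, some $\sim_k$-class meets all of them. Thus covering is decidable if, from any $\alpha:A^*\to M$, we can compute $k_0$ with the following property:
\begin{equation}\label{eq:lift}
\parbox{0.83\textwidth}{for every $k\geq k_0$, any finitely many $\sim_{k_0}$-equivalent words can be replaced by $\sim_k$-equivalent words with the same respective images under $\alpha$.}
\end{equation}
Below, $d=\omega(M)$. For $x\geq d$, the element $\alpha(a^x)$ depends only on $x$ modulo $d$.

\subsection{Few regular $\mathcal J$-classes}

Let $A=\{a,b\}$ and write $w=a^{x_0}ba^{x_1}\cdots ba^{x_m}$. The exponents $x_0$ and $x_m$ are \emph{outer}, and the others are \emph{inner}. Let $\theta_s(w)$ be the number of inner exponents that are at least $2^s$, taken modulo $p_s$. The $k$-profile of $w$ records whether $m=0$, the values $\min(x_0,2^k)$ and $\min(x_m,2^k)$, and $\theta_1(w),\dots,\theta_k(w)$. This defines $\Cs_1$.

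Put $q=p_1\cdots p_k$. If $u$ contains $b$, then $u(vu)^q\sim_ku$ for every word $v$. So the words containing $b$ form a single $\mathcal J$-class. The only other idempotents are the classes of $\varepsilon$ and $a^{2^k}$.

\medskip\noindent\textbf{Covering is decidable.}
Choose $k_0$ with $2^{k_0}\geq d$. In each word, change the exponents that are at least $2^{k_0}$ by multiples of $d$. Raise the outer ones above $2^k$, and bring the inner ones into $[2^{k_0},2^{k_0+1})$. This preserves $\alpha$ and $\theta_1,\dots,\theta_{k_0}$, and makes $\theta_s$ vanish for $s>k_0$. Hence~\eqref{eq:lift} holds.

\medskip\noindent\textbf{Separation is undecidable for the closure.}
For a prime $p$, let
\[
P_p=\bigcup_{m\equiv0\bmod p}\bigl(b(aa)^*\bigr)^mb,\qquad Q_p=\bigcup_{m\equiv1\bmod p}\bigl(ba(aa)^*\bigr)^mb .
\]
We show that these regular languages are $\SF(\Cs_1)$-separable if and only if $p\in\Pi$.

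Suppose that $p=p_s$. Let $E$ (resp.\ $O$) be the star-free language of words with an even (resp.\ odd) inner exponent smaller than $2^s$. Then $E\cup(\theta_s^{-1}(0)\setminus O)$ separates $P_p$ from $Q_p$. Indeed, $P_p$ avoids $O$ and $Q_p$ avoids $E$. On words outside $E\cup O$, the function $\theta_s$ counts all inner exponents.

Suppose that $p\notin\Pi$, and let $\alpha$ be the syntactic morphism of a language of $\SF(\Cs_1)$. By Lemma~\ref{lem:aper}, there is $k$ such that all words aperiodic for $\sim_k$ are aperiodic for $\alpha$. This applies to $a$, so $\alpha(a^x)=\alpha(a^{x+1})$ for some even $x$. It also applies to $(ba^x)^q$, where $q=p_1\cdots p_k$ is coprime to $p$. For large $n,n'$ with $qn\equiv0$ and $qn'\equiv1$ modulo $p$, the words $(ba^x)^{qn}b\in P_p$ and $(ba^{x+1})^{qn'}b\in Q_p$ thus have the same image. The language is not a separator.

\subsection{Bounded height}

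Let $A=\{a,b,c\}$. A \emph{block} is a word $a^xb$, and its \emph{rank} is the $2$-adic valuation of its length. A word $u\in\{a,b\}^*$ containing $b$ has a unique form $a^xbva^y$, where $v$ is a product of blocks. The \emph{weight} of $u$ is the number of blocks of $v$. For $s\geq1$, the word $u$ has \emph{type} $s$ if $v$ is nonempty and all its blocks have rank $s$. The $k$-profile records which of the three forms below a word has, together with the following data.
\begin{itemize}
\item For $a^x$: the residue of $x$ modulo $2^{k+1}$.
\item For $u=a^xbva^y$: the residues of $x$ and $y$ modulo $2^{k+1}$, and whether $v$ is empty. For each $s\leq k$, whether $u$ has type $s$ and, if so, its weight modulo $p_s$.
\item For $u_0cu_1\cdots cu_m$, with $m\geq1$ and $u_i\in\{a,b\}^*$: the $k$-profiles of $u_0$ and $u_m$. For each $s\leq k$, the parity $\sigma_s$ of the number of \emph{inner segments} $u_1,\dots,u_{m-1}$ that do not have type $s$.
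\end{itemize}
This defines $\Cs_2$.

Sort the words into five kinds, in this order: those in $a^*$; those in $a^*ba^*$; those in $\{a,b\}^*$ having a type at most $k$; the other words of $\{a,b\}^*$; those containing $c$. Appending letters never lowers the kind. If $w$ and $ww'$ have the same kind, then $ww'w''\sim_kw$ for some $w''$:
\begin{itemize}
\item for the first two kinds, append a power of $a$;
\item for the third, append blocks of the right rank to restore the weight, then a power of $a$;
\item for the fourth, append $b$ and a power of $a$;
\item for the fifth, take $w''=ww'w$.
\end{itemize}
Hence the height is at most five.

\medskip\noindent\textbf{Covering is decidable.}
Choose $e\geq1$ with $2^e>d$, and let $k_0=e+2|M|+1$. By the Chinese remainder theorem, a block of rank greater than $e$ can be given any other rank greater than $e$ without changing its image under $\alpha$. Consider $\sim_{k_0}$-equivalent words and let $k\geq k_0$.

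First consider the exponents $x,y$ recorded in the profile. Corresponding exponents are congruent modulo $2^{k_0+1}$, so those smaller than $d$ are equal. Adding multiples of $d$ to the others makes them all congruent modulo $2^{k+1}$. Next, in the part $v$ of every segment, give rank $k+1$ to each block of rank greater than $e$. The $k$-profiles now agree, except possibly for the parities $\sigma_s$ with $e<s\leq k$. Each of these is now the parity of the number of inner segments. If that parity is the same in all words, we are done.

Otherwise, split the words into two groups according to it. For each $s$ with $e<s\leq k_0$, the original words agreed on $\sigma_s$. So in one of the groups, every word had an odd number of inner segments of type $s$. For one group, this happens for more than $|M|$ values of $s$. Each word of that group now has more than $|M|$ inner segments of type $k+1$. Two of them are preceded by prefixes with the same image under $\alpha$. Repeat the factor between their starting points $2k$ more times, which changes neither the image nor the profile. Finally, for each $s$ with $e<s\leq k$, give type $s$ to one inner segment of type $k+1$. This flips the parities $\sigma_{e+1},\dots,\sigma_k$ in that group and establishes~\eqref{eq:lift}.

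\medskip\noindent\textbf{Separation is undecidable for the closure.}
For a prime $p$, consider words $cu_1\cdots cu_mc$ in which each $u_i\in\{a,b\}^*$ contains $b$. Let $P_p$ consist of those where $m$ is even and all weights are $0$ modulo $p$. Let $Q_p$ consist of those where $m$ is odd and all weights are $1$ modulo $p$. Both languages are regular.

Suppose that $p=p_s$. Let $E$ (resp.\ $O$) consist of the words having an inner segment of type $s$ whose weight is (resp.\ is not) divisible by $p$. Both belong to $\SF(\Cs_2)$. As before, $E\cup(\sigma_s^{-1}(0)\setminus O)$ separates $P_p$ from $Q_p$.

Suppose that $p\notin\Pi$. Let $\alpha$ be the syntactic morphism of a language of $\SF(\Cs_2)$, and obtain $k$ from Lemma~\ref{lem:aper}. Let $q=p_1\cdots p_k$ and fix an odd $\ell\geq k$. For $1\leq s\leq\ell$, let $t_s$ be a block of rank $s$. The word $t_s^q$ is aperiodic for $\sim_k$. Hence there are $u_s,u_s'\in b(t_s^q)^+$, of weights $0$ and $1$ modulo $p$, with the same image under $\alpha$. Let $t=cu_1\cdots cu_\ell$ and $t'=cu_1'\cdots cu_\ell'$. For each $s\leq k$, exactly $\ell-1$ of the words $u_i$ do not have type $s$. This number is even, so $t$ is aperiodic for $\sim_k$. For a large even $n$, the words $t^nc\in P_p$ and $(t')^{n+1}c\in Q_p$ thus have the same image. This completes the proof of Theorem~\ref{thm:sharp}.

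\section{Undecidability for a variety}\label{sec:variety}

The counterexamples above are not closed under inverse morphisms, and simply closing them does not work. For instance, the morphism that maps $a$ to $a^{2^s}$ and fixes $b$ turns $\theta_s$ into a count that short words reveal. We now use counters that resist such substitutions.

\begin{theorem}\label{thm:variety}
There is a variety $\Vs$, containing the star-free languages, whose covering problem is decidable (with the alphabet as part of the input), and such that $\SF(\Vs)$-separation is undecidable over a two-letter alphabet.
\end{theorem}

Let $\mathbf V$ be the pseudovariety of monoids corresponding to $\Vs$. Then $\SF(\Vs)$ corresponds to $\mathbf A\malcev\mathbf V$~\cite{Str79}. Translating covering and separation into pointlike sets and pairs~\cite{Alm99,PZ18} gives the following.

\begin{corollary}
There is a pseudovariety of monoids $\mathbf V\supseteq\mathbf A$ with computable pointlike sets such that the pointlike pairs of $\mathbf A\malcev\mathbf V$ are undecidable.
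\end{corollary}

\subsection{Definition}

Fix a computable injective enumeration $n_1,n_2,\dots$ of a non-recursive set of odd positive integers. Over $\{a,b\}$, write $c$ for the word $bbb$. A \emph{cell} is a word $cvc$, where $v$ begins and ends with $a$ and has no factor $c$. Its \emph{header} is the length of the initial run of $a$'s in $v$. For $j\geq1$, define two star-free languages:
\begin{align*}
F_{2,j}&=\{ba^{j!}b\},\\
F_{3,j}&=\{\text{cells}\}\setminus\bigcup_{s\leq j}\{\text{cells with header $n_s$ that contain the factor $ba^{s!}b$}\}.
\end{align*}

Let $A$ be any alphabet. For $B\subseteq A$, let $\pi_B$ erase the letters outside $B$. A \emph{counter} is a triple $\gamma=(B,\theta,q)$, where $q\in\{2,3\}$ and $\theta\in B^+$ is of one of two sorts:
\begin{itemize}
\item $|\theta|\leq3$, in which case $\gamma$ is \emph{free};
\item $|\theta|=4$ and the two middle letters of $\theta$ differ, in which case $\gamma$ is \emph{guarded}.
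\end{itemize}
We write $\gamma(w)$ for the number of occurrences of the factor $\theta$ in $\pi_B(w)$, modulo $q$.

For a guarded counter, let $h$ rename $a$ and $b$ to the second and third letters of $\theta$. Put
\[
H_{\gamma,j}=\pi_B^{-1}(h(F_{q,j})),\qquad U_{\gamma,k}=\bigcap_{j\leq k}(A^*H_{\gamma,j})^kA^* .
\]
For a free counter, put $U_{\gamma,k}=\emptyset$. The languages $U_{\gamma,k}$ are star-free, closed under multiplication by words on either side, and decreasing in $k$. The \emph{generators of level $k$} are the languages
\[
\{w\in A^*\mid w\notin U_{\gamma,k}\text{ and }\gamma(w)=r\}.
\]
Let $\Vs$ assign to $A$ the Boolean algebra generated by the star-free languages and the generators of all levels. Informally, a guarded counter can be read unless the word lies in all the sets $U_{\gamma,k}$.

\begin{proposition}
The class $\Vs$ is a variety.
\end{proposition}

\begin{proof}
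It suffices to consider a generator $K$, defined by $\gamma=(B,\theta,q)$, $k$ and $r$.

Fix a word $x$. The difference $\gamma(xw)-\gamma(w)$ depends only on the first three letters of $\pi_B(w)$. Moreover, $xw\notin U_{\gamma,k}$ implies $w\notin U_{\gamma,k}$. So $x^{-1}K$ is a Boolean combination of star-free languages and generators. Right quotients are symmetric.

Let $\sigma:A'^*\to A^*$ be a morphism. Put $\tau=\pi_B\circ\sigma$, and let $B'$ be the set of letters that $\tau$ does not erase. An occurrence of $\theta$ in $\tau(w)$ meets the images of some consecutive letters of $\pi_{B'}(w)$. These letters form a word $u$ with $|u|\leq|\theta|$. Hence
\begin{equation}\label{eq:pull}
\gamma(\sigma(w))=\sum_{u}c_u\cdot\bigl(\text{number of occurrences of $u$ in $\pi_{B'}(w)$}\bigr)\pmod q ,
\end{equation}
where $c_u$ counts the occurrences of $\theta$ in $\tau(u)$ that meet the images of all letters of $u$.

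If $c_u\neq0$ and $|u|\leq3$, then $\gamma_u=(B',u,q)$ is a free counter. If $c_u\neq0$ and $|u|=4$, then $\tau$ maps the two middle letters of $u$ \emph{exactly} to the two middle letters of $\theta$. So $\gamma_u$ is a guarded counter, and $\sigma(H_{\gamma_u,j})\subseteq H_{\gamma,j}$ for all $j$. In both cases, $\sigma(w)\notin U_{\gamma,k}$ implies $w\notin U_{\gamma_u,k}$. By~\eqref{eq:pull}, the language $\sigma^{-1}(K)$ is the intersection of the star-free language $\sigma^{-1}(A^*\setminus U_{\gamma,k})$ with a Boolean combination of generators.
\end{proof}

\subsection{Covering is decidable}

Consider an input $(L_0,\dots,L_n)$ over $A$. There are finitely many counters over $A$. Compute a morphism $\alpha:A^*\to M$ recognizing the languages $L_i$ and all languages $\gamma^{-1}(r)$. Write $\xi(F)=\Is_{\SF}[F]$. This set is computable for regular $F$, because covering is decidable for the star-free languages~\cite{Hen88,PZ16}.

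We use two consequences of Fact~\ref{fct:imprint}. A \emph{class} of a morphism is a nonempty preimage of one element.
\begin{itemize}
\item[(A)] Any finitely many star-free languages $F$ are recognized by a morphism into an aperiodic monoid whose classes $\kappa\subseteq F$ all satisfy $\alpha(\kappa)\in\xi(F)$. Indeed, it suffices to recognize the members of their optimal covers as well.
\item[(B)] The set $\xi(FF')$ consists of the subsets of the elements of $\xi(F)\cdot\xi(F')$. Indeed, multiplying optimal covers of $F$ and $F'$ gives a star-free cover of $FF'$.
\end{itemize}
For a set $\Gamma$ of guarded counters, let $U_{\Gamma,k}=\bigcap_{\gamma\in\Gamma}U_{\gamma,k}$, with $U_{\emptyset,k}=A^*$.

\begin{lemma}\label{lem:crit}
The input is not $\Vs$-coverable if and only if, for every $k$, there are $\Gamma$ and $X\in\xi(U_{\Gamma,k})$ such that $X$ meets each $\alpha(L_i)$ and every counter outside $\Gamma$ is constant on $\alpha^{-1}(X)$.
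\end{lemma}

\begin{proof}
Suppose that the input is not coverable, and fix $k$. Apply (A) to all languages $U_{\Gamma,k}$, and refine the resulting classes by the generators of level $k$. This partitions $A^*$ into languages of $\Vs$. Some part contains words $w_i\in L_i$ for all $i$, since otherwise the parts meeting $L_0$ would witness coverability. Let $\kappa$ be the class containing this part. Then $\Gamma=\{\gamma\mid\kappa\subseteq U_{\gamma,k}\}$ and $X=\{\alpha(w_0),\dots,\alpha(w_n)\}$ satisfy the condition.

Conversely, assume the condition and consider a $\Vs$-cover of $L_0$. It is built from finitely many star-free languages and from generators of level at most some $k$. Take $\Gamma$ and $X$ for this $k$. Let an aperiodic monoid recognize these star-free languages and all $U_{\gamma,k'}$ with $k'\leq k$. Some class $\kappa\subseteq U_{\Gamma,k}$ satisfies $X\subseteq\alpha(\kappa)$. Choose $w_i\in\kappa\cap L_i$ with $\alpha(w_i)\in X$. These words lie in no generator of level at most $k$ for a counter in $\Gamma$, and they agree on all other counters. Hence a member of the cover that contains $w_0$ contains every $w_i$. The input is not coverable.
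\end{proof}

Let $k_0=2^{2^{|M|}}$. We show that it is enough to test the condition for $k=k_0$.

\begin{lemma}\label{lem:stab}
For every guarded counter $\gamma$ and every $j\geq k_0$, we have $\xi(H_{\gamma,k_0})\subseteq\xi(H_{\gamma,j})$.
\end{lemma}

\begin{proof}
Let $\gamma=(B,\theta,q)$. Name the middle letters of $\theta$ by $a$ and $b$, and let $Z=(A\setminus B)^*$. The set $\xi(aZ)$ belongs to the monoid of subsets of $2^M$, which has $k_0$ elements. By (B), the set $\xi((aZ)^m)$ is therefore the same for all positive multiples $m$ of $k_0!$. If $q=2$, then $H_{\gamma,j}=ZbZ(aZ)^{j!}bZ$, and the claim follows from (B).

Assume that $q=3$. Let $G_s$ consist of the words whose projection under $\pi_B$ is a cell with header $n_s$ containing $ba^{s!}b$. Then $H_{\gamma,k_0}\subseteq H_{\gamma,j}\cup\bigcup_{k_0<s\leq j}G_s$. So it suffices to prove that $\xi(G_s)\subseteq\xi(H_{\gamma,j})$ for $s>k_0$. Let $X\in\xi(G_s)$ and consider a star-free cover of $H_{\gamma,j}$. Let $\varphi:A^*\to D$ recognize its members, with $D$ aperiodic. We shall double the runs of length $s!$ without changing images under $\alpha$.

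Put $R=Z(aZ)^{s!}b$ and $R'=Z(aZ)^{2\cdot s!}b$, so that $\xi(R)=\xi(R')$. Let $\psi$ be the morphism given by (A) for $R$. Each class $\kappa\subseteq R$ of $\psi$ satisfies $\alpha(\kappa)\in\xi(R')$. Hence there is $d_\kappa\in D$ with $\alpha(\kappa)\subseteq\alpha(R'\cap\varphi^{-1}(d_\kappa))$.

Define $g:A^*\to A^*$ as follows. Cut $w$ into pieces after each letter $b$. Replace each piece $y\in R$, lying in the class $\kappa$, by a word $y'\in R'$ with $\alpha(y')=\alpha(y)$ and $\varphi(y')=d_\kappa$. Clearly $\alpha(g(w))=\alpha(w)$. If $w\in G_s$, then $\pi_B(g(w))$ is a cell without the factor $ba^{s!}b$. Its header is still $n_s$, because $n_s$ is odd and $s!$ is even. Since the enumeration is injective, $g(G_s)\subseteq H_{\gamma,j}$.

We claim that the languages $K_d=\{w\mid\varphi(g(w))=d\}$ are star-free. The value $\varphi(g(w))$ is a product, over the pieces $y$ of $w$, of elements determined by $\varphi(y)$ and $\psi(y)$. So $K_d$ is regular. For words $x,t,z$, this value on $xt^mz$ does not depend on $m$ once $m$ exceeds a bound that depends only on $\varphi$ and $\psi$. Indeed, if $t$ contains $b$, then increasing $m$ repeats one sequence of pieces, and $D$ is aperiodic. Otherwise $t^m$ lies inside one piece, and both $\varphi$ and $\psi$ have aperiodic targets. Hence $K_d$ has an aperiodic syntactic monoid, which proves the claim.

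The nonempty languages $G_s\cap K_d$ form a star-free cover of $G_s$. One of them satisfies
\[
X\subseteq\alpha(G_s\cap K_d)=\alpha(g(G_s\cap K_d))\subseteq\alpha(H_{\gamma,j}\cap\varphi^{-1}(d)).
\]
The class $\varphi^{-1}(d)$ meets $H_{\gamma,j}$, so it is contained in a member of the given cover. Therefore $X\in\xi(H_{\gamma,j})$.
\end{proof}

\begin{lemma}\label{lem:pump}
For every $\Gamma$ and every $k\geq k_0$, we have $\xi(U_{\Gamma,k_0})\subseteq\xi(U_{\Gamma,k})$.
\end{lemma}

\begin{proof}
Let $\varphi$ be given by (A) for $A^*$ and for the languages $H_{\gamma,j}$ with $\gamma\in\Gamma$ and $j\leq k_0$. In a word $w\in U_{\Gamma,k_0}$, select $k_0$ non-overlapping factors in $H_{\gamma,j}$ for each such pair $(\gamma,j)$. Cut $w$ at all their endpoints. This gives a bounded number of pieces, with classes $\kappa_1,\dots,\kappa_m$. The finitely many products $\kappa_1\cdots\kappa_m$ that arise in this way form a star-free cover of $U_{\Gamma,k_0}$.

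Let $X\in\xi(U_{\Gamma,k_0})$. For one of these products, $X\subseteq X_1\cdots X_m$, where $X_i=\alpha(\kappa_i)\in\xi(A^*)$. If a selected factor in $H_{\gamma,j}$ consists of the pieces $i+1,\dots,i'$, then $\kappa_{i+1}\cdots\kappa_{i'}$ lies in a class contained in $H_{\gamma,j}$. Hence $X_{i+1}\cdots X_{i'}\in\xi(H_{\gamma,j})$.

Now fix $\gamma\in\Gamma$ and $j\leq k$, and let $j'=\min(j,k_0)$. Since $k_0>2^{|M|}$, two of the factors selected for $(\gamma,j')$ start at cut points $i<i'$ with $X_1\cdots X_i=X_1\cdots X_{i'}$. Put $Y=X_{i+1}\cdots X_{i'}$. By Lemma~\ref{lem:stab},
\[
Y\in\xi(H_{\gamma,j'})\cdot\xi(A^*)\subseteq\xi(H_{\gamma,j})\cdot\xi(A^*).
\]
Inserting $Y^k$ at the cut point $i$ changes none of the products $X_1\cdots X_\ell$.

Perform these insertions for all pairs $(\gamma,j)$. Then $X_1\cdots X_m$ is written as a product of elements of $\xi(A^*)$ and of the sets $\xi(H_{\gamma,j})$, with at least $k$ factors for each pair. The corresponding product of languages is contained in $U_{\Gamma,k}$. Fact~\ref{fct:imprint} gives $X\in\xi(U_{\Gamma,k})$.
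\end{proof}

For $k\leq k_0$, the same inclusion holds because $U_{\Gamma,k_0}\subseteq U_{\Gamma,k}$. So the condition of Lemma~\ref{lem:crit} holds for all $k$ if and only if it holds for $k_0$. This can be tested, and $\Vs$-covering is decidable.

\subsection{Separation is undecidable for the closure}

Let $A=\{a,b\}$. Write $\#(w)$ for the number of occurrences of $aaba$ in $w$, and let $\gamma_q=(A,aaba,q)$. For an odd $n\geq1$, consider the words $w=cv_1cv_2\cdots cv_mc$, with $m\geq1$, in which every $cv_ic$ is a cell with header $n$. The cells occurring as factors of $w$ are exactly the words $cv_ic$, and $\#(w)=\sum_i\#(v_i)$. Among these words, define:
\begin{itemize}
\item $P_n$: those where every $\#(v_i)$ is even and $\#(w)\equiv0\pmod3$;
\item $Q_n$: those where every $\#(v_i)$ is odd and $\#(w)\not\equiv0\pmod3$.
\end{itemize}
These languages are regular and computable from $n$. The next proposition completes the proof of Theorem~\ref{thm:variety}.

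\begin{proposition}
The language $P_n$ is $\SF(\Vs)$-separable from $Q_n$ if and only if $n=n_s$ for some $s$.
\end{proposition}

\begin{proof}
Assume first that $n=n_s$. Let $D$ be the star-free language of cells with header $n$ that do not contain $ba^{s!}b$. It is disjoint from $U_{\gamma_2,s}$, so $D_0=\{w\in D\mid\gamma_2(w)=0\}$ belongs to $\Vs$. Consider
\[
K=A^*D_0A^*\ \cup\ \{w\mid w\notin U_{\gamma_3,s}\text{ and }\gamma_3(w)=0\}\ \in\SF(\Vs).
\]
Both terms avoid $Q_n$. Let $w\in P_n$. If $w$ has a factor in $D$, then this factor is in $D_0$. Otherwise all cells of $w$ contain $ba^{s!}b$, so $w$ has no factor in $F_{3,s}$ and $w\notin U_{\gamma_3,s}$. In both cases $w\in K$. Hence $K$ is a separator.

Assume now that $n$ is not enumerated. Let $\alpha$ be the syntactic morphism of a language of $\SF(\Vs)$, and let $\eta$ be given by Lemma~\ref{lem:aper}. The classes of $\eta$ are built from star-free languages and generators of level at most some $k$. So a word $t$ is aperiodic for $\eta$, and hence for $\alpha$, as soon as
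\begin{equation}\label{eq:test}
\text{for each counter $\gamma$ and all large $m$,}\quad t^m\in U_{\gamma,k}\ \text{ or }\ \gamma(t^{m+1})=\gamma(t^m).
\end{equation}

We need a way to change a few guarded counters and nothing else. Let
\[
\mu=aabaabbabba,\qquad\mu'=aabbabaabba .
\]
These words have the same first three letters, the same last three letters, and the same factors of length at most $3$, counted with multiplicity. Their multisets of factors of length $4$ differ only in that $\mu$ has $aaba$ and $babb$ where $\mu'$ has $baba$ and $aabb$. Call a counter \emph{special} if it has the form $(A,xaby,q)$ with $x,y\in A$. Replacing a factor $\mu'$ by $\mu$ in any word increases $\#$ by one and changes only special counters.

Also, $\gamma(t^{m+1})=\gamma(t^m)$ holds for every counter and all large $m$ when $t$ is a sixth power. Suppose that $t$ is obtained from a sixth power by $i$ replacements of $\mu'$ by $\mu$. Then the equality still holds for all counters that are not special, and for all counters whose modulus divides $i$. Moreover, $\#(t^{m+1})-\#(t^m)\equiv i\pmod6$ for large $m$.

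We apply this twice. First, let
\[
z=aba^{1!}ba^{2!}\cdots ba^{k!}ba,\qquad u=(z\mu)^3(z\mu')^3 .
\]
The word $u$ comes from $(z\mu')^6$ by three replacements. Its large powers lie in $U_{\gamma,k}$ for every special counter of modulus $2$. So $u$ satisfies~\eqref{eq:test}, and $u$ is aperiodic for $\alpha$.

Second, for $\ell\geq1$, let
\[
v_\ell=a^nb\,\mu\mu\,u^\ell,\qquad v'_\ell=a^nb\,\mu'\mu'\,u^\ell,\qquad t_\ell=cv_\ell(cv'_\ell)^5 .
\]
The words $cv_\ell c$ and $cv'_\ell c$ are cells with header $n$. As $n$ is not enumerated, they belong to $F_{3,j}$ for every $j$. So the large powers of $t_\ell$ lie in $U_{\gamma,k}$ for every special counter of modulus $3$. Since $t_\ell$ comes from $(cv'_\ell)^6$ by two replacements, it satisfies~\eqref{eq:test} and is aperiodic for $\alpha$.

We have $\#(v_\ell)=\#(v'_\ell)+2$, and $\#(v_{\ell+1})-\#(v_\ell)$ is odd for large $\ell$. Choose $\ell$ large, with $\#(v_\ell)$ even and $\alpha(u^\ell)=\alpha(u^{\ell+1})$. Then $\alpha(t_\ell)=\alpha(t_{\ell+1})$. For every $m$, both $\#(t_\ell^mc)$ and $\#(t_{\ell+1}^mc)$ are congruent to $2m$ modulo $3$. Let $m$ be a large multiple of $3$. Then
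\[
t_\ell^mc\in P_n,\qquad t_{\ell+1}^{m+1}c\in Q_n,\qquad\alpha(t_\ell^mc)=\alpha(t_{\ell+1}^{m+1}c).
\]
Hence no language of $\SF(\Vs)$ separates $P_n$ from $Q_n$.
\end{proof}

\section{Conclusion}

The covering theorems of Place and Zeitoun for finite and group inputs are instances of one reduction, which holds for all shallow prevarieties. It fails when either bound in the definition is removed, and there is no unrestricted version even for varieties. The contrast with membership is therefore real: for all three counterexamples, the star-free closure has decidable membership by~\cite[Corollary~5.12]{PZ23}, but undecidable separation.

Shallowness is sufficient but not necessary, as the input class $\SF$ itself shows. Our results do not settle particular non-shallow inputs, such as those arising from Krohn--Rhodes complexity. They show that an algorithm for such an input must use more than the decidability of its covering problem. We also leave open whether, for varieties, one of the two bounds suffices.

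\end{document}
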